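\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\z}{\mathbf{z}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{When is the sink polynomial of a line graph real-rooted?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{sink polynomial} of a graph counts its acyclic orientations by number of sinks. After a change of variable, it is the generating function for the hook coefficients in the Schur expansion of the chromatic symmetric function. We show that the sink polynomial of a claw-free graph need not be real-rooted. There is a counterexample with $16$ vertices and maximum degree $3$, and the zeros of sink polynomials of connected line graphs are dense in a complex neighborhood of the negative real axis.

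We associate to each graph $H$ a multiaffine polynomial, and we prove that it is stable if and only if every way of attaching trees to $H$ gives a line graph with real-rooted sink polynomial. For a cycle, this happens exactly when its length is $3$ or $4$. We also determine the graphs $H$ for which real-rootedness survives all subdivisions and deletions.
\end{abstract}

\maketitle

\section{Introduction}

In 1995, Stanley \cite{St1} introduced the chromatic symmetric function $X_G$ of a graph $G$. He proved that if $X_G=\sum_\lambda c_\lambda e_\lambda$, then the sum of the $c_\lambda$ over partitions with $j$ parts is the number of acyclic orientations of $G$ with $j$ sinks. Kaliszewski \cite{K} later expressed the hook coefficients in the Schur expansion of $X_G$ in terms of the same numbers. Both results concern the following polynomial.

\begin{definition}
The \emph{sink polynomial} of a graph $G$ is
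\[S_G(t)=\sum_{O}t^{\operatorname{sink}(O)},\]
where $O$ ranges over the acyclic orientations of $G$ and $\operatorname{sink}(O)$ is the number of vertices with no outgoing edge.
\end{definition}

For a graph with $n\ge1$ vertices, the two results say that
\[S_G(t)=\sum_\lambda c_\lambda\, t^{\ell(\lambda)}
=t\sum_{k=1}^n (t-1)^{k-1}\,[s_{(k,1^{n-k})}]X_G .\]

A graph is \emph{claw-free} if it has no induced $K_{1,3}$. The basic examples are the line graphs $L(H)$. Heilmann and Lieb \cite{HL} proved that the independence polynomial of a line graph is real-rooted, and Chudnovsky and Seymour \cite{CS} extended this to all claw-free graphs. Since $S_G(1+t)$ is a weighted count of independent sets, their theorem has a natural counterpart:
\begin{equation}\label{e question}
\text{Is $S_G(t)$ real-rooted for every claw-free graph $G$?}
\end{equation}
This question is not ours. We recall it as being due to P.~Alexandersson, but have not confirmed a printed source. Stanley's conjecture \cite{St2} that claw-free graphs are Schur positive was recently disproved by Matherne and Morales \cite{MM} and by Prajapati \cite{P}. That does not decide \eqref{e question}, which involves only the hook coefficients, and these are nonnegative for every graph.

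We answer \eqref{e question} in the negative. We know of no earlier counterexample.

\begin{theorem}\label{t intro example}
Let $H^*$ be obtained from a $12$-cycle by attaching a pendant path with two edges at each of two vertices at distance $4$. Its line graph $G^*$ is claw-free, planar, and perfect, with $16$ vertices and maximum degree $3$. The polynomial
\[S_{G^*}(t)=8t\,\big(88+1152t+4516t^2+6902t^3+4516t^4+1156t^5+92t^6+t^7\big)\]
has a nonreal zero.
\end{theorem}

The rest of our results locate the boundary of real-rootedness among line graphs.

\subsection{A stability criterion}
Order the edges at each vertex of a graph $H$ uniformly at random, independently for different vertices. Let $\pi(H)$ be the probability that these orders are the restrictions of a single linear order on $E(H)$. Define
\[f_H(\z)=\sum_{M}(-1)^{|M|}\,\pi(H\setminus M)\prod_{v\notin V(M)}z_v ,\]
where $M$ ranges over the matchings of $H$, $V(M)$ is the set of vertices covered by $M$, and $H\setminus M$ is $H$ with the edges of $M$ deleted. Without the factors $\pi(H\setminus M)$, this is the multivariate matching polynomial, which is stable by \cite{HL}.

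It is easy to see that if $f_H$ is stable, then $S_{L(H)}(t)$ is real-rooted. The converse holds once we allow trees to be attached. A \emph{tree extension} of $H$ is a graph obtained from $H$ by attaching a rooted tree, possibly with no edges, at each vertex.

\begin{theorem}\label{t intro criterion}
For a connected graph $H$ with at least one edge, the following are equivalent:
\begin{enumerate}
\item[(i)] $f_H$ is stable.
\item[(ii)] $S_{L(\widehat H)}(t)$ is real-rooted for every tree extension $\widehat H$ of $H$.
\end{enumerate}
\end{theorem}

\subsection{Cycles and nonreal zeros}
The polynomial of an $\ell$-cycle turns out to be stable only for $\ell=3,4$. This leads to the following result.

\begin{theorem}\label{t intro cycles}
Fix $\ell\ge5$.
\begin{enumerate}
\item[(a)] There is a graph $H$ with exactly one cycle, of length $\ell$, such that $S_{L(H)}(t)$ is not real-rooted.
\item[(b)] Let $H$ range over the connected graphs whose blocks are edges and $\ell$-cycles. The closure of the set of zeros of the polynomials $S_{L(H)}(t)$ contains an open neighborhood of $(-\infty,0)$ in $\CC$.
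\end{enumerate}
\end{theorem}

Both statements are false for $\ell=3,4$ (Corollary~\ref{c cactus}). We include this fact to show that the theorem is sharp, and claim no novelty for it. Long cycles are harmless if they meet the rest of the graph in only one vertex, and this gives a second sharp result.

\begin{theorem}\label{t intro subdivision}
For a graph $H$, the following are equivalent:
\begin{enumerate}
\item[(i)] $S_{L(H')}(t)$ is real-rooted for every subgraph $H'$ of every subdivision of $H$.
\item[(ii)] No cycle of $H$ contains two vertices of degree at least $3$.
\end{enumerate}
\end{theorem}

Two of our tools are adapted from work on other graph polynomials. The recursion for rooted trees is the continued fraction familiar from matching polynomials \cite{HL,Go}. Attaching trees in order to simulate prescribed vertex weights is a standard device in the study of complex zeros and of hardness of approximation; see \cite{BGGS}, and see \cite{So} for a density theorem for chromatic roots.

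\subsection{Organization}
Section~\ref{s line} expresses the sink polynomial of a line graph as a sum over matchings. Section~\ref{s rooted} computes the effect of attaching a rooted graph. Theorem~\ref{t intro criterion} is proved in Section~\ref{s stability}, together with a general density theorem, and Section~\ref{s cycles} applies both results to cycles. Section~\ref{s example} proves Theorems~\ref{t intro example} and~\ref{t intro subdivision}. Section~\ref{s conclusion} lists some remaining questions.

\section{Acyclic orientations of line graphs}\label{s line}

All graphs are finite and simple. We write $d_H(v)$ for the degree of $v$ in $H$ and $a(G)$ for the number of acyclic orientations of $G$. The graph with no vertices has one acyclic orientation.

\subsection{Sinks and independent sets}
The following identity is well known. It is the multilinear part of an identity between the noncommutative elementary and complete symmetric functions of a partially commutative monoid; see \cite{CF,Ge}.

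\begin{proposition}\label{p independent}
For any graph $G$,
\[S_G(t)=\sum_{I}(t-1)^{|I|}\,a(G-I),\]
where $I$ ranges over the independent sets of $G$.
\end{proposition}

\begin{proof}
Write $t^{\operatorname{sink}(O)}$ as the sum of $(t-1)^{|I|}$ over the subsets $I$ of the set of sinks of $O$. Each such $I$ is independent. For a fixed independent set $I$, restriction to $G-I$ is a bijection from the acyclic orientations of $G$ in which every vertex of $I$ is a sink to the acyclic orientations of $G-I$.
\end{proof}

\subsection{Local orders}
A \emph{local order} on $H$ is a choice, for each vertex $v$, of a linear order on the edges at $v$. Two adjacent edges of $H$ share exactly one vertex. Hence a local order orients $L(H)$, with each edge of $L(H)$ directed from its larger end to its smaller end. Call the local order \emph{consistent} if this orientation is acyclic.

Every acyclic orientation of $L(H)$ arises from exactly one local order. The number $\pi(H)$ of the introduction is the probability that a uniformly random local order is consistent, so
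\begin{equation}\label{e pi}
\pi(H)=\frac{a(L(H))}{\prod_v d_H(v)!}>0.
\end{equation}

\begin{lemma}\label{l pi}
If $H$ is the union of subgraphs $H_1,H_2$ having at most one common vertex, then $\pi(H)=\pi(H_1)\pi(H_2)$.
\end{lemma}

\begin{proof}
The restrictions to $H_1$ and $H_2$ of a uniformly random local order on $H$ are uniform and independent. It suffices to show that a local order is consistent whenever both restrictions are, the converse being clear.

Suppose not, and take a shortest directed cycle in $L(H)$. It has no chord, and it meets both $E(H_1)$ and $E(H_2)$. So at least two of its edges join $E(H_1)$ to $E(H_2)$. Their ends, of which there are at least three, lie in the clique of $L(H)$ formed by the edges at the common vertex. The cycle is therefore a triangle in this clique. But the clique is linearly ordered, a contradiction.
\end{proof}

\begin{example}\label{ex pi}
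By Lemma~\ref{l pi}, deleting a bridge does not change $\pi$, and $\pi=1$ for a forest. Exactly two of the $2^\ell$ local orders on the cycle $C_\ell$ are inconsistent, so $\pi(C_\ell)=1-2^{1-\ell}$.
\end{example}

\subsection{A multivariate polynomial}
For variables $y$ and $\z=(z_v)_{v\in V(H)}$, set
\[F_H(\z;y)=\sum_M y^{|M|}\,\pi(H\setminus M)\prod_{v\notin V(M)}z_v,\]
summed over the matchings of $H$. Then $f_H(\z)=F_H(\z;-1)$, and for $w\neq0$,
\begin{equation}\label{e scale}
F_H(\z;-w^2)=w^{|V(H)|}f_H(\z/w).
\end{equation}

\begin{proposition}\label{p S and F}
If $H$ has no isolated vertex, then
\[S_{L(H)}(t)=\prod_v\big(d_H(v)-1\big)!\;\cdot\;F_H\big((d_H(v))_v;\,t-1\big).\]
\end{proposition}

\begin{proof}
The independent sets of $L(H)$ are the matchings $M$ of $H$, and $L(H)-M=L(H\setminus M)$. By \eqref{e pi},
\[a(L(H\setminus M))=\pi(H\setminus M)\prod_{v\in V(M)}(d_H(v)-1)!\prod_{v\notin V(M)}d_H(v)!.\]
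Now apply Proposition~\ref{p independent}.
\end{proof}

\begin{lemma}\label{l glue}
Suppose $H$ is the union of subgraphs $H_1,H_2$ whose only common vertex is $v$. Write $F_{H_i}=A_iz_v+A_i'$, where $A_i$ and $A_i'$ do not involve $z_v$. Then
\[F_H=A_1A_2z_v+A_1'A_2+A_1A_2'.\]
\end{lemma}

\begin{proof}
A matching of $H$ is a pair of matchings $M_1,M_2$ of $H_1,H_2$, at most one of which covers $v$. By Lemma~\ref{l pi}, $\pi(H\setminus(M_1\cup M_2))=\pi(H_1\setminus M_1)\pi(H_2\setminus M_2)$.
\end{proof}

\section{Basic properties of rooted graphs}\label{s rooted}

Here we show that attaching a rooted graph at a vertex $v$ shifts the variable $z_v$ by a rational function of $t$. We then study this function for trees and cycles.

\subsection{Attaching rooted graphs}
A \emph{rooted graph} is a connected graph $K$ with a distinguished vertex $r$. To \emph{attach} $K$ at a vertex $v$ of $H$ is to form the disjoint union of $H$ and $K$ and identify $r$ with $v$.

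\begin{definition}
In $F_K(\z;t-1)$, substitute $z_x=d_K(x)$ for all $x\ne r$. Write the result as
\[B_K(t)\,\big(z_r-d_K(r)\big)+N_K(t),\]
with polynomials $B_K,N_K$. The \emph{branch function} of $K$ is $m_K=N_K/B_K$.
\end{definition}

At $t=1$ only the empty matching contributes. Hence $B_K(1)>0$ and
\begin{equation}\label{e m at 1}
m_K(1)=d_K(r).
\end{equation}
The one-vertex graph has $B_K=1$ and $m_K=0$.

\begin{proposition}\label{p attach}
Let $\widehat H$ be obtained from $H$ by attaching rooted graphs $K_1,\dots,K_p$ at vertices of $H$, and let $m_v$ be the sum of the branch functions of those attached at $v$. In $F_{\widehat H}(\z;t-1)$, substitute
\[z_x=d_{\widehat H}(x)\ \text{ for }x\notin V(H),\qquad
z_v=\zeta_v+d_{\widehat H}(v)-d_H(v)\ \text{ for }v\in V(H),\]
where the $\zeta_v$ are variables. The result is
$\prod_jB_{K_j}(t)\cdot F_H\big((\zeta_v+m_v(t))_v;\,t-1\big)$.
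In particular, if $\widehat H$ has no isolated vertex, then for a constant $c>0$,
\begin{equation}\label{e attach}
S_{L(\widehat H)}(t)=c\,\prod_jB_{K_j}(t)\cdot F_H\big((d_H(v)+m_v(t))_v;\,t-1\big).
\end{equation}
\end{proposition}

\begin{proof}
By induction on $p$, it suffices to treat a single graph $K$ attached at $v$. Write $F_H=Az_v+A'$. After the substitution, Lemma~\ref{l glue} gives
\[AB_K\big(\zeta_v+d_K(r)\big)+A'B_K+A\big(N_K-B_Kd_K(r)\big)
=B_K\big(A(\zeta_v+m_K)+A'\big),\]
as desired. For \eqref{e attach}, take $\zeta_v=d_H(v)$ and use Proposition~\ref{p S and F}.
\end{proof}

Let $K\vee K'$ be obtained by identifying the roots of $K$ and $K'$. Let $K^+$ be obtained from $K$ by adding a new root, adjacent only to the old one. Applying Proposition~\ref{p attach} with $H$ a single vertex and with $H$ a single edge gives
\begin{equation}\label{e recursion}
m_{K\vee K'}=m_K+m_{K'},\qquad
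m_{K^+}=\frac{t+m_K}{1+m_K},\qquad B_{K^+}=B_K(1+m_K).
\end{equation}

\begin{example}\label{ex paths}
The paths with $1,2,3,4$ edges, rooted at an end, have branch functions
\[t,\qquad \frac{2t}{1+t},\qquad \frac{t(3+t)}{1+3t},\qquad \frac{4t(1+t)}{1+6t+t^2}.\]
Their values at $t=-1$ are $-1,\infty,1,0$, and the last has derivative $1$ there. The path with two edges has $B_K=1+t$.
\end{example}

\subsection{Rooted trees}
Let $\HH$ be the open upper half-plane. For $t\in\HH$, let
\[\Gamma_t=\{\alpha+\beta t\mid\alpha,\beta\ge0\}.\]
This cone consists of $0$ and the complex numbers with argument in $[0,\arg t]$.

\begin{lemma}\label{l trees}
The branch functions of rooted trees have the following properties.
\begin{enumerate}
\item[(a)] For every rooted tree $T$ and $t\in\HH$, we have $m_T(t)\in\Gamma_t$. Hence $m_T'\ge0$ at every real point that is not a pole.
\item[(b)] Every rational number equals $m_T(-1)$ for some rooted tree $T$.
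\item[(c)] Let $t_0<0$, let $J\subseteq\RR$ be a nonempty open interval, and let $N>0$. There is a rooted tree $T$ with $m_T(t_0)\in J$ and $m_T'(t_0)\ge N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every rooted tree is built from single vertices by the two operations in \eqref{e recursion}. The cone $\Gamma_t$ is closed under addition. If $m=\alpha+\beta t\in\Gamma_t$, then
\[\frac{t+m}{1+m}=\frac{\alpha+(1+\beta)t}{(1+\alpha)+\beta t}.\]
The numerator and denominator are nonzero elements of $\Gamma_t$, and the numerator has the larger argument because $(1+\alpha)(1+\beta)>\alpha\beta$. So the quotient lies in $\Gamma_t$. Thus $m_T(t)\in\Gamma_t$, and in particular $\im m_T\ge0$ on $\HH$. This proves (a).

For (b), consider the set of values $m_T(-1)$ in $\mathbb Q\cup\{\infty\}$. It contains $0$ and $\pm1$, and its finite elements are closed under addition. By \eqref{e recursion} it is closed under $x\mapsto(x-1)/(x+1)$, and hence under the second iterate $x\mapsto-1/x$ of this map. The Euclidean algorithm now gives every rational number.

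For (c), we may assume that $J$ has finite length $|J|$. The finite values $m_T(t_0)$ are closed under addition. By \eqref{e recursion}, they include $t_0$ and the distinct positive numbers
\[\frac{t_0+kt_0}{1+kt_0}=1+\frac{t_0-1}{1+kt_0}\qquad(k\in\mathbb Z,\ k>-1/t_0),\]
which converge to $1$. Choose two of these, $x$ and $x'$, with $0<x'-x<|J|$. The values $(n-j)x+jx'$, $0\le j\le n$, run from $nx$ to $nx'$ in steps shorter than $|J|$. For large $n$, the interval $[nx,nx']$ contains $J+h|t_0|$ for some integer $h\ge N$. So one of these values lies in $J+h|t_0|$. Adding $h$ pendant edges at the root of the corresponding tree moves its value into $J$, and by (a) makes the derivative at least $h$.
\end{proof}

\subsection{Rooted cycles}
With $u^2=t$, define polynomials in $t$ by
\begin{equation}\label{e PQ}
P_k=\frac{(1+u)^k-(1-u)^k}{2u},\qquad Q_k=\frac{(1+u)^k+(1-u)^k}{2}.
\end{equation}
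They satisfy $P_0=0$, $P_1=1$, and
\[P_{k+1}=2P_k+(t-1)P_{k-1},\qquad Q_k=P_k+(t-1)P_{k-1},\qquad Q_k^2-tP_k^2=(1-t)^k.\]
By the first recurrence, $P_k$ is the value of $F$ for a path with $k-1$ vertices when $y=t-1$ and every $z_v=2$.

\begin{lemma}\label{l loops}
Let $K$ be a rooted cycle. Then $B_K$ is real-rooted, and $m_K(t)\in\Gamma_t\setminus\{0\}$ for all $t\in\HH$.
\end{lemma}

\begin{proof}
Let $\ell$ be the length of $K$. By Example~\ref{ex pi}, substituting $z_x=2$ for $x\neq r$ in $F_K(\z;t-1)$ gives $z_r(P_\ell-1)+2(t-1)P_{\ell-1}$. Hence
\[B_K=P_\ell-1,\qquad N_K=2(Q_\ell-1).\]
These have positive leading coefficients and degrees $\lfloor(\ell-1)/2\rfloor$ and $k:=\lfloor\ell/2\rfloor$, respectively. For $t=-\tan^2\theta$ with $0<\theta<\pi/2$,
\[Q_\ell=\frac{\cos\ell\theta}{\cos^\ell\theta},\qquad
P_\ell=\frac{\sin\ell\theta}{\sin\theta\,\cos^{\ell-1}\theta}.\]
The function $\cos\ell\theta-\cos^\ell\theta$ has sign $(-1)^j$ at $\theta=j\pi/\ell$ for $1\le j\le k$. So for $1\le j<k$, the polynomial $N_K$ has a zero $t_j$ with $j\pi<\ell\theta<(j+1)\pi$. Together with $t_0=0$, these are all the zeros of $N_K$.

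For $j\ge1$ we have $P_\ell(t_j)^2=\big((1+|t_j|)^\ell-1\big)/|t_j|>1$. Thus $B_K(t_j)$ has the sign of $P_\ell(t_j)$, which is $(-1)^j$. Also $B_K(0)=\ell-1>0$. Hence $B_K$ has a zero $s_j\in(t_j,t_{j-1})$ for $1\le j<k$. If $\ell$ is even, these are all its zeros. If $\ell$ is odd, then $B_K$ has sign $(-1)^k$ near $-\infty$, so its one remaining zero $s_k$ lies below $t_{k-1}$.

In both cases the zeros interlace as $0=t_0>s_1>t_1>s_2>\cdots$. For $t\in\HH$, the argument of $m_K(t)$ is therefore
\[\arg t-\arg(t-s_1)+\arg(t-t_1)-\cdots.\]
This is an alternating sum of strictly decreasing positive numbers, so it lies in $(0,\arg t]$.
\end{proof}

\section{Stability and real-rootedness}\label{s stability}

\subsection{Background on stable polynomials}
A polynomial $f\in\RR[z_v\mid v\in V]$ is \emph{stable} if it has no zero in $\HH^V$. It is \emph{multiaffine} if it has degree at most one in each variable. For $p\ne q$, its \emph{Rayleigh difference} is
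\[\Delta_{pq}f=\partial_pf\,\partial_qf-f\,\partial_p\partial_qf.\]
If $f=c_{11}z_pz_q+c_{10}z_p+c_{01}z_q+c_{00}$ with the $c_{ij}$ free of $z_p,z_q$, then $\Delta_{pq}f=c_{10}c_{01}-c_{11}c_{00}$.

A partial derivative of a stable polynomial is stable or zero \cite[Lemma~2.4]{W}. We also need the following characterization.

\begin{theorem}[Br\"and\'en {\cite[Theorem~5.6]{B}}]\label{t branden}
A nonzero multiaffine polynomial $f$ with real coefficients is stable if and only if $\Delta_{pq}f\ge0$ on $\RR^V$ for all $p\neq q$.
\end{theorem}

\begin{lemma}\label{l blocks}
Let $H$ be connected. Then $f_H$ is stable if and only if $f_{H'}$ is stable for every block $H'$ of $H$. In particular, $f_T$ is stable for every tree $T$.
\end{lemma}

\begin{proof}
By induction, it suffices to show in the setting of Lemma~\ref{l glue}, with $y=-1$, that $f_H$ is stable if and only if $f_{H_1}$ and $f_{H_2}$ are.

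Suppose $f_{H_1},f_{H_2}$ are stable. Their derivatives $A_1,A_2$ are nonzero, hence stable. When the variables other than $z_v$ lie in $\HH$, the zero $-A_i'/A_i$ of $f_{H_i}$ is not in $\HH$, so $\im(A_i'/A_i)\ge0$. Hence $f_H=A_1A_2(z_v+A_1'/A_1+A_2'/A_2)$ is nonzero for $z_v\in\HH$.

Conversely, differentiating $f_H$ once in each $z_x$ with $x\in V(H_2)\setminus\{v\}$ gives $\pi(H_2)f_{H_1}$, and symmetrically for $f_{H_2}$. The last statement holds because the polynomials $z_1$ and $z_1z_2-1$ of a vertex and an edge are stable.
\end{proof}

\begin{lemma}\label{l cone}
Suppose $f_H$ is stable, $t\in\HH$, and $z_v\in\Gamma_t\setminus\{0\}$ for all $v$. Then $F_H(\z;t-1)\ne0$.
\end{lemma}

\begin{proof}
Choose $w$ with $w^2=1-t$ and $\im w<0$. Both $1/w$ and $t/w=1/w-w$ lie in $\HH$. Hence every $z_v/w$ lies in $\HH$, and the result follows from \eqref{e scale}.
\end{proof}

\subsection{Tree extensions}

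\begin{proof}[Proof of Theorem~\ref{t intro criterion}]
Assume (i), and let $\widehat H$ be a tree extension of $H$. Then $f_{\widehat H}$ is stable by Lemma~\ref{l blocks}. By Proposition~\ref{p S and F} and Lemma~\ref{l cone}, $S_{L(\widehat H)}$ has no zero in $\HH$. As its coefficients are real, (ii) follows.

Now assume that $f_H$ is not stable. By \eqref{e scale}, $F_H(\z;-2)$ has a zero $\alpha+i\beta$, where $\alpha,\beta$ are real vectors and every $\beta_v>0$. The polynomial
\[g(s)=F_H(\alpha+s\beta;-2)\]
has degree $|V(H)|$, has leading coefficient $\pi(H)\prod_v\beta_v>0$, and vanishes at $s=i$. By continuity of zeros, $g$ still has a nonreal zero after we replace $\alpha,\beta$ by nearby rational vectors. Rescaling $s$, we may further assume that each $\beta_v$ is a positive integer.

By Lemma~\ref{l trees}(b), choose rooted trees $T_v$ with $m_{T_v}(-1)=\alpha_v-d_H(v)$. For a positive integer $n$, let $\widehat H_n$ be obtained by attaching at each $v$ the tree $T_v$ and $n\beta_v$ paths with four edges. The entries of the vector appearing in \eqref{e attach} are then
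\[z_v(t)=d_H(v)+m_{T_v}(t)+n\beta_v\,\frac{4t(1+t)}{1+6t+t^2}.\]
Put $t=-1+s/n$. On any compact set of values of $s$, the functions $z_v(t)$ have no pole for large $n$, and they converge uniformly to $\alpha_v+s\beta_v$ by Example~\ref{ex paths}. Hence $F_H(\z(t);t-1)$ converges locally uniformly to $g(s)$. By Hurwitz's theorem it has a nonreal zero for large $n$. The other factors in \eqref{e attach} are polynomials, so $S_{L(\widehat H_n)}$ has a nonreal zero, and (ii) fails.
\end{proof}

\subsection{Density of zeros}
If several copies of $H$ may be used, instability has a much stronger consequence.

\begin{theorem}\label{t dense}
Let $H$ be a connected graph such that $f_H$ is not stable. Let $Z$ be the set of zeros of all the $S_{L(H')}$, where $H'$ ranges over the connected graphs in which every block is an edge or is isomorphic to a block of $H$. Then the closure of $Z$ contains an open neighborhood of $(-\infty,0)$ in $\CC$.
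\end{theorem}

\begin{proof}
Fix $t_0<0$. We first construct a branch function that decreases steeply at $t_0$. Write $F=F_H$. By \eqref{e scale} and Theorem~\ref{t branden}, there are vertices $p\ne q$ and a real vector $\alpha$ with $\Delta_{pq}F(\alpha;t_0-1)<0$. Perturbing $\alpha$, we may assume that $\partial_pF(\alpha;t_0-1)\ne0$. The rational function
\[\rho(\z;y)=F/\partial_pF-z_p\]
does not involve $z_p$, and $\partial_q\rho=\Delta_{pq}F/(\partial_pF)^2$. So there are $\delta>0$ and closed bounded intervals $J_v$, with $\alpha_v$ in the interior of $J_v$, such that $\partial_pF\neq0$ and $\partial_q\rho\le-\delta$ whenever $\z\in\prod_vJ_v$ and $y=t_0-1$.

Using Lemma~\ref{l trees}(c), attach at each $v\ne p$ a tree $T_v$ such that $z_v(t):=d_H(v)+m_{T_v}(t)$ satisfies $z_v(t_0)\in J_v$. Root the resulting graph $K$ at $p$. By Proposition~\ref{p attach},
\[m_K(t)=d_H(p)+\rho(\z(t);t-1).\]
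Keep $T_v$ fixed for $v\neq q$, and use Lemma~\ref{l trees}(c) to make $m_{T_q}'(t_0)$ arbitrarily large. By compactness and the chain rule, $m_K(t_0)$ stays bounded while $m_K'(t_0)\to-\infty$.

Let $K_1$ be a single edge, and let $K_2$ be a rooted tree with $0<m_{K_2}(t_0)<\infty$. Write
\[\xi_j=\big(m_{K_j}(t_0),\,m_{K_j}'(t_0)\big)\in\RR^2.\]
Then $\xi_1=(t_0,1)$, while $\xi_2$ has positive first coordinate and nonnegative second coordinate. So $\xi_1,\xi_2$ are linearly independent, and $(0,1)$ lies in the interior of the cone they span. By the previous paragraph, we can choose $K_3=K$ so that $-\xi_3$ also lies in the interior of this cone.

As a nonreal $\tau$ tends to $t_0$, the vector
\[\Big(\re m_{K_j}(\tau),\ \frac{\im m_{K_j}(\tau)}{\im\tau}\Big)\]
tends to $\xi_j$. Hence there is an open disc $U$ about $t_0$, free of poles of the $m_{K_j}$, with the following property: for every nonreal $\tau\in U$ there are real numbers $k_1,k_2,k_3>0$ with $\sum_jk_jm_{K_j}(\tau)=0$.

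The function $\sum_jk_jm_{K_j}$ is not identically zero, by \eqref{e m at 1}. By Hurwitz's theorem, replacing the $k_j$ by nearby positive rationals gives a function with a zero as close to $\tau$ as we please. Clearing denominators, we may take the $k_j$ to be integers. Let $H'$ be obtained by attaching $k_j$ copies of $K_j$, for $j=1,2,3$, at a single vertex. By \eqref{e attach}, $S_{L(H')}$ is a polynomial times $\sum_jk_jm_{K_j}$. Hence $\tau$ lies in the closure of $Z$, and so does all of $U$.
\end{proof}

\section{Stable and unstable graphs}\label{s cycles}

\subsection{An obstruction to stability}
Stability of $f_H$ forces exact identities among the numbers $\pi(H\setminus M)$.

\begin{proposition}\label{p obstruction}
Let $e,e'$ be disjoint edges of $H$ that do not lie on a common $4$-cycle. If $f_H$ is stable, then
\[\pi(H\setminus e)\,\pi(H\setminus e')=\pi(H)\,\pi(H\setminus\{e,e'\}).\]
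\end{proposition}

\begin{proof}
No two edges joining an end of $e$ to an end of $e'$ are disjoint. So, after possibly exchanging $e$ and $e'$, we may write $e=\{1,2\}$ and $e'=\{3,4\}$ with $1$ adjacent to neither $3$ nor $4$. Abbreviate the four probabilities in the statement by $\pi_e,\pi_{e'},\pi_\varnothing,\pi_{ee'}$, in order of appearance. Differentiating $f_H$ once in every variable other than $z_1,\dots,z_4$ gives the stable polynomial
\[g=\pi_\varnothing z_1z_2z_3z_4-\pi_ez_3z_4-\pi_{e'}z_1z_2-\alpha z_1z_4-\beta z_1z_3+\pi_{ee'},\]
where the constants $\alpha,\beta\ge0$ account for the possible edges $\{2,3\}$ and $\{2,4\}$. We compute
\[\Delta_{13}\,g=(\pi_e\pi_{e'}-\pi_\varnothing\pi_{ee'})z_2z_4+\alpha\pi_ez_4^2+\beta\pi_{ee'}.\]
By Theorem~\ref{t branden}, this is nonnegative for $z_4=1$ and all real $z_2$. So the coefficient of $z_2z_4$ vanishes.
\end{proof}

\subsection{Cycles}

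\begin{proposition}\label{p cycles}
The polynomial $f_{C_\ell}$ is stable if and only if $\ell\in\{3,4\}$.
\end{proposition}

\begin{proof}
For $\ell\ge5$, apply Proposition~\ref{p obstruction} to two disjoint edges. By Example~\ref{ex pi}, stability would give $1=1-2^{1-\ell}$. For the remaining cases,
\begin{align*}
f_{C_3}&=\tfrac34z_1z_2z_3-z_1-z_2-z_3,\\
f_{C_4}&=\tfrac78z_1z_2z_3z_4-(z_1+z_3)(z_2+z_4)+2.
\end{align*}
Up to symmetry, their Rayleigh differences are
\[\Delta_{12}f_{C_3}=1+\tfrac34z_3^2,\quad
\Delta_{12}f_{C_4}=\tfrac78(z_3z_4-1)^2+\tfrac98,\quad
\Delta_{13}f_{C_4}=z_2^2+\tfrac14z_2z_4+z_4^2.\]
These are nonnegative, so Theorem~\ref{t branden} applies.
\end{proof}

Theorem~\ref{t intro cycles} now follows by taking $H=C_\ell$ in Theorems~\ref{t intro criterion} and~\ref{t dense}. Combining Theorem~\ref{t intro criterion} with Lemma~\ref{l blocks} also gives the following.

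\begin{corollary}\label{c cactus}
Let $H$ be a connected graph whose blocks are edges and cycles. Then $S_{L(\widehat H)}$ is real-rooted for every tree extension $\widehat H$ of $H$ if and only if $H$ has no cycle of length at least $5$.
\end{corollary}

\section{A claw-free graph whose sink polynomial is not real-rooted}\label{s example}

The graphs produced by Theorem~\ref{t intro criterion} have vertices of large degree. We now give explicit examples of maximum degree $3$. They are designed so that, if the inconsistent local orders were counted too, the polynomial would have a double zero at $t=-1$. Removing those orders moves the two zeros off the real line.

\subsection{The graphs $H_{a,b}$}
Let $H_{a,b}$ be obtained from a cycle of length $a+b$ by choosing two vertices $p,q$ that cut it into arcs with $a$ and $b$ edges, and attaching a path with two edges at each of $p$ and $q$. Thus $H^*=H_{4,8}$.

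\begin{theorem}\label{t family}
Let $a,b$ be positive multiples of $4$ with $a+b\equiv4\pmod 8$. Then $S_{L(H_{a,b})}(t)$ is not real-rooted.
\end{theorem}

\begin{proof}
Write $S=S_{L(H_{a,b})}$, $y=t-1$, and $D=2+4t$. The graph $H_{a,b}$ has two vertices of degree $3$ and none of larger degree, so the constant in \eqref{e attach} is $4$. By Example~\ref{ex paths},
\[S=4(1+t)^2F_{C_{a+b}}(\z;y),\qquad z_p=z_q=\frac{D}{1+t},\qquad z_v=2\ \text{ otherwise}.\]
Sorting the matchings of the cycle by how they cover $p$ and $q$, we obtain
\begin{align*}
F_{C_{a+b}}(\z;y)={}&z_pz_qP_aP_b+y(z_p+z_q)(P_{a-1}P_b+P_aP_{b-1})\\
&+y^2(P_{a-2}P_b+2P_{a-1}P_{b-1}+P_aP_{b-2})-\tfrac12z_pz_q.
\end{align*}
The last term is $-2^{1-a-b}\prod_vz_v$, the correction to the weight of the empty matching from Example~\ref{ex pi}.

Let $k$ be a positive multiple of $4$, and put $c_k=(1+i)^k=(-4)^{k/4}$. Evaluating \eqref{e PQ} and its derivative at $u=i$ gives
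\[P_k(-1)=0,\qquad P_k'(-1)=-\tfrac k4c_k,\qquad P_{k-1}(-1)=-\tfrac12c_k.\]
In particular, $\widetilde P_k:=P_k/(1+t)$ is a polynomial. Therefore
\begin{equation}\label{e SR}
\tfrac14S(t)=(1+t)^2R(t)-2(1+2t)^2,
\end{equation}
where
\[R=D^2\widetilde P_a\widetilde P_b+2yD\big(P_{a-1}\widetilde P_b+\widetilde P_aP_{b-1}\big)
+y^2\big(P_{a-2}P_b+2P_{a-1}P_{b-1}+P_aP_{b-2}\big).\]
At $t=-1$ we have $D=y=-2$, so
\[R(-1)=(-4)^{(a+b)/4}\Big(\frac{ab}4+a+b+2\Big).\]
The exponent is odd and at least $3$, so $R(-1)<-8$.

If a real polynomial $\Phi$ has only real zeros $r_j$, then at any real $x$ with $\Phi(x)\ne0$,
\[\Phi'(x)^2-\Phi(x)\Phi''(x)=\Phi(x)^2\sum_j(x-r_j)^{-2}\ge0.\]
For $\Phi=S/4$, equation \eqref{e SR} gives $\Phi(-1)=-2$, $\Phi'(-1)=8$, and $\Phi''(-1)=2R(-1)-16$. Hence
\[\Phi'(-1)^2-\Phi(-1)\Phi''(-1)=32+4R(-1)<0,\]
and $S$ is not real-rooted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t intro example}]
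The graph $G^*=L(H_{4,8})$ is a $12$-cycle with a triangle erected on each of two disjoint edges and a pendant vertex at the apex of each triangle. So it has $16$ vertices, is planar, and has maximum degree $3$. As the line graph of a bipartite graph, it is claw-free and perfect. For $(a,b)=(4,8)$, expanding the formula above gives
\[R=2+180t+1950t^2+4952t^3+1950t^4+180t^5+2t^6.\]
Then \eqref{e SR} yields the stated polynomial, and Theorem~\ref{t family} shows that it has a nonreal zero. Explicitly,
\[S_{G^*}(-1)=-8,\qquad S_{G^*}'(-1)=32,\qquad S_{G^*}''(-1)=-11328.\qedhere\]
\end{proof}

As a check, $S_{G^*}(1)=147384=(3!)^2\,2^{12}\,(1-2^{-11})$, in agreement with \eqref{e pi}.

\subsection{Subdivisions}

\begin{proof}[Proof of Theorem~\ref{t intro subdivision}]
Suppose a cycle $C$ of $H$ contains two vertices $p,q$ of degree at least $3$. Subdivide $C$ so that the lengths $a,b$ of its two arcs from $p$ to $q$ satisfy the hypotheses of Theorem~\ref{t family}. Subdivide every edge outside $C$ into a path with five edges. The result contains $H_{a,b}$ as a subgraph, so (i) fails.

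Condition (ii) is inherited by subdivisions and subgraphs, and sink polynomials multiply over connected components. It therefore remains to show that $S_{L(H)}$ is real-rooted when $H$ is connected, has an edge, and satisfies (ii).

A $2$-connected graph other than a cycle contains two vertices joined by three internally disjoint paths, which (ii) forbids. So every block of $H$ is an edge or a cycle, and each cycle meets the rest of $H$ in at most one vertex. Thus $H$ is obtained from a tree $T$, possibly a single vertex, by attaching rooted cycles.

Apply \eqref{e attach} to this description, and let $t\in\HH$. By Lemma~\ref{l loops}, the factors $B_{K_j}(t)$ are nonzero and every $d_T(v)+m_v(t)$ lies in $\Gamma_t\setminus\{0\}$. The polynomial $f_T$ is stable by Lemma~\ref{l blocks}, so the remaining factor is nonzero by Lemma~\ref{l cone}. Hence $S_{L(H)}$ has no zero in $\HH$, and it is real-rooted.
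\end{proof}

\section{Concluding remarks}\label{s conclusion}

The results above can be collected as follows.

\[\begin{array}{ll}
\text{Class of graphs $H$} & \text{$S_{L(H)}$ always real-rooted}\\ \hline
\text{All graphs} & \text{No}\\[.5mm]
\text{Bipartite, one cycle, maximum degree $3$} & \text{No}\\[.5mm]
\text{One cycle, of any fixed length $\ell\ge5$} & \text{No}\\[.5mm]
\text{Every block an edge, a $3$-cycle, or a $4$-cycle} & \text{Yes}\\[.5mm]
\text{No cycle through two vertices of degree $\ge3$} & \text{Yes}
\end{array}\]

We do not know whether $G^*$ is a smallest counterexample. We also leave the following questions open.
\begin{itemize}
\item For which $2$-connected graphs $H$ is $f_H$ stable? By Lemma~\ref{l blocks} and Theorem~\ref{t intro criterion}, an answer would extend Corollary~\ref{c cactus} to all graphs.
\item Theorem~\ref{t dense} gives no explicit width for the neighborhood it produces. Can the sink polynomial of a claw-free graph have a zero with positive real part? Are its coefficients always log-concave?
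\item The graph $G^*$ contains an induced net, that is, a triangle with a pendant vertex at each corner. Does \eqref{e question} have a positive answer for graphs with no induced claw or net?
\end{itemize}

\end{document}
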